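\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{step}{Step}[section]

\begin{document}

\title[Energy decay for critical $p$--Laplace equations]{Pointwise estimates for weighted critical $p$--Laplace equations via energy decay}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the sharp estimates at infinity obtained by Shakerian and V\'etois for quasilinear equations of Caffarelli--Kohn--Nirenberg type. The optimal decay and the power bound on the remainder each come from a first-order differential inequality for an energy outside a ball. No Harnack inequality, comparison principle, blow-up argument or Kelvin-type transformation is needed. The proof also identifies the leading coefficient and applies to sign-changing solutions.
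\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the behavior at infinity of the weak solutions of
\begin{equation}\label{Problem}
\left\{\begin{aligned}&-\divergence\big(|x|^{-ap}|\nabla u|^{p-2}\nabla u\big)=f(x,u)&&\text{in }\R^n\\
&u\in D^{1,p}(\R^n,|x|^{-ap}).
\end{aligned}\right.
\end{equation}
Here $n\ge2$,
\begin{equation}\label{Parameters}
p>1,\quad a<\frac{n-p}{p},\quad a\le b<a+1,\quad q=\frac{np}{n-p(1+a-b)}\in(p,\infty),
\end{equation}
and $f$ is a Carath\'eodory function such that, for some $\Lambda>0$,
\begin{equation}\label{Growth}
|f(x,s)|\le\Lambda|x|^{-bq}|s|^{q-1}\quad\text{for a.e. }x\in\R^n\text{ and all }s\in\R.
\end{equation}
The space $D^{1,p}(\R^n,|x|^{-ap})$ is obtained by completing $C_c^\infty(\R^n)$ for the norm $\||x|^{-a}\nabla\varphi\|_{L^p}$. Its elements satisfy the Caffarelli--Kohn--Nirenberg inequality~\cite{CKN}
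\begin{equation}\label{CKN}
\Big(\int_{\R^n}|x|^{-bq}|\varphi|^q\,dx\Big)^{p/q}\le C(n,p,a,b)\int_{\R^n}|x|^{-ap}|\nabla\varphi|^p\,dx.
\end{equation}
We set $\mu:=(n-p(1+a))/(p-1)>0$ and prove the following result.

\begin{theorem}\label{Th}
Assume \eqref{Parameters} and \eqref{Growth}. Every solution $u$ of \eqref{Problem} is of class $C^1$ in $\R^n\setminus\{0\}$ and satisfies, for some $C_0>0$,
\begin{equation}\label{Upper}
|x|^\mu|u(x)|+|x|^{\mu+1}|\nabla u(x)|\le C_0\quad\text{for }|x|\ge1.
\end{equation}
Moreover $f(\cdot,u)\in L^1(\R^n)$, and if $\alpha\in\R$ is defined by
\begin{equation}\label{Alpha}
\mu^{p-1}|\Sph|\,|\alpha|^{p-2}\alpha=\int_{\R^n}f(x,u)\,dx,
\end{equation}
then
\begin{equation}\label{Limit}
|x|^\mu u(x)\to\alpha\quad\text{and}\quad|x|^{\mu+1}\nabla u(x)+\alpha\mu\frac{x}{|x|}\to0\quad\text{as }|x|\to\infty.
\end{equation}
If $\alpha\ne0$, then there are $\delta,C_1>0$ such that
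\begin{equation}\label{Rate}
\big||x|^\mu u(x)-\alpha\big|+\Big||x|^{\mu+1}\nabla u(x)+\alpha\mu\frac{x}{|x|}\Big|\le C_1|x|^{-\delta}\quad\text{for }|x|\ge1.
\end{equation}
Finally, $\alpha>0$ whenever $u>0$ and $f(x,u)\ge0$ in $\R^n$.
\end{theorem}

This contains the main theorem of Shakerian and V\'etois \cite[Theorem~1.1]{ShaVet}. That theorem consists of \eqref{Upper} and, when $u>0$ and $f(x,u)\ge0$, of \eqref{Limit} and the bound on the first term of \eqref{Rate}, for some $\alpha>0$. The formula \eqref{Alpha}, the rate for the gradient and the expansion without sign conditions are by-products of our argument. The restrictions $n\ge2$ and $q\in(p,\infty)$ are tacit in \cite{ShaVet}, and we do not assume that $p<n$.

\smallskip
For $a=b=0$, the sharp bounds are due to V\'etois~\cite{Vet}, Xiang~\cite{Xia} and Sciunzi~\cite{Sci}. The proof of \eqref{Upper} in \cite{ShaVet} follows the scheme of \cite{Vet}, of which Ciraolo and Gatti~\cite{CirGat} recently gave a quantitative version. It combines an estimate in a weak Lebesgue space, a non-sharp decay estimate obtained by doubling and blow-up, and a Harnack-type inequality. Xiang, who also allows a Hardy potential, first proves a non-sharp estimate by hole filling and Moser iteration, then improves it with barriers and a comparison principle. See Le~\cite{Le} for a recent barrier argument of a related kind. As for the expansion, the limit \eqref{Limit} is obtained in \cite{ShaVet} from the Harnack inequality, a Liouville theorem and the strong comparison principle. The rate is then deduced from a Kelvin-type transformation and a H\"older regularity theorem for degenerate weighted equations.

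\smallskip
Our proof rests on Green's formula, applied to the three functions $u$, $1$ and $|x|^\mu u-\lambda$, where $\lambda$ is a constant. The first one shows that the energy $E(r)$ of $u$ outside the ball of radius $r$ satisfies
$$rE'+\mu E\le CE^{q/p},$$
which gives the sharp exponent at once. The second one identifies $\alpha$. The third one gives an almost monotone quantity, whose derivative controls the gradient of $|x|^\mu u$. Its boundedness yields \eqref{Limit}, and the Poincar\'e inequality on the sphere then yields \eqref{Rate}. The only result that we quote from the theory of elliptic equations is the interior $C^{1,\tau}$ estimate of DiBenedetto~\cite{DiB} and Tolksdorf~\cite{Tol}, which is also used in \cite{ShaVet}.

\smallskip
Several of the underlying ideas are classical. Comparing an energy with its derivative is the method of Toupin~\cite{Tou} and Knowles~\cite{Kno} for Saint-Venant's principle; see Miklyukov, Rasila and Vuorinen~\cite{MRV} for equations of $p$--Laplace type. Step~\ref{StepDG} is De~Giorgi's iteration~\cite{DeG}. The identity of Step~\ref{StepId} is a relative of Picone's identity (see Allegretto and Huang~\cite{AllHua}). Reading the leading coefficient from the flux is familiar from the theory of isolated singularities (see Kichenassamy and V\'eron~\cite{KicVer}). Finally, $|x|^\mu u$ is, up to an inversion, the transformed function of \cite{ShaVet}, and the observation that its equation is non-degenerate once it has a nonzero limit comes from that paper.

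\smallskip
Section~\ref{SecReg} contains a boundedness lemma and Green's formula. We prove \eqref{Upper} in Section~\ref{SecUpper}, \eqref{Limit} in Section~\ref{SecFirst} and \eqref{Rate} in Section~\ref{SecRate}.

\section{Regularity and boundedness results}\label{SecReg}

From now on, $u$ is a solution of \eqref{Problem}, and $f$ stands for $f(x,u(x))$. Unless otherwise stated, the positive constants $c$ and $C$ may depend on $u$, but not on the points and radii under consideration. We write
$$A(\xi):=|\xi|^{p-2}\xi,\qquad\theta:=\frac{x}{|x|},\qquad\Omega_r:=\{|x|>r\},$$
$$\|\varphi\|_{q,r}:=\Big(\int_{\Omega_r}|x|^{-bq}|\varphi|^q\,dx\Big)^{1/q},\qquad[\varphi]_r:=\int_{\Sph}\varphi(r\theta)\,d\theta.$$
The exponents $\nu:=\mu(p-1)/p$ and $\beta:=(q-p)/p>0$ satisfy
\begin{equation}\label{Exponents}
\nu p+(a+1)p=\nu q+bq=n\quad\text{and}\quad bq+\mu(q-1)=n+\mu\beta.
\end{equation}

By \eqref{Growth}, \eqref{CKN} and density, the equation can be tested with any element of $D^{1,p}(\R^n,|x|^{-ap})$. This space contains every $\varphi\in W^{1,p}_{\loc}(\R^n)$ that is constant near $0$ and satisfies $|x|^{-a}\nabla\varphi\in L^p$ and $|x|^{-b}\varphi\in L^q$. Indeed, it suffices to cut off at a large radius $L$ and mollify, since $L^{-p}\int_{L<|x|<2L}|x|^{-ap}|\varphi|^p\,dx\le C\|\varphi\|_{q,L}^p\to0$ by H\"older's inequality. All the test functions below are of this kind.

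\smallskip
We use the results of \cite{DiB,Tol} in the following form.

\smallskip\noindent
(R) \emph{Let $U$ be a bounded open set with $0\notin\overline U$, and let $w\in W^{1,p}(U)$ solve $-\divergence(|x|^{-ap}A(\nabla w))=g$ weakly in $U$, with $|w|+|g|\le M$. Then $w\in C^1(U)$, and $\|w\|_{C^{1,\tau}(U')}\le C$ for every $U'\Subset U$, where $\tau\in(0,1)$ and $C$ depend only on $n$, $p$, $a$, $U$, $U'$ and $M$.}

\smallskip
The first step will give both the local boundedness of $u$ and the passage from integral decay to pointwise decay.

\begin{step}\label{StepDG}
There is $\varepsilon_0=\varepsilon_0(n,p,a,b,\Lambda)>0$ such that, for all $R,h>0$,
$$\big(1+R^{-\nu}h^{-1}\big)\big\|(|u|-h)_+\big\|_{q,R/2}\le\varepsilon_0\quad\Longrightarrow\quad|u|\le2h\ \text{ a.e. in }\Omega_R.$$
\end{step}

\begin{proof}
The constants in this proof depend only on $n,p,a,b,\Lambda$. By \eqref{Exponents}, the change of scale $u\mapsto R^\nu u(R\,\cdot)$ preserves the weighted $L^q$ norm and the form of \eqref{Problem} and \eqref{Growth}, with the same $\Lambda$. We may thus take $R=1$. For $k\ge0$, put
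$$r_k:=1-2^{-k-1},\qquad w_k:=\big(|u|-(2-2^{-k})h\big)_+,\qquad y_k:=\|w_k\|_{q,r_k}^q.$$
Let $\eta$ be a cutoff function equal to $0$ outside $\Omega_{r_k}$ and to $1$ in $\Omega_{r_{k+1}}$, with $0\le\eta\le1$ and $|\nabla\eta|\le2^{k+2}$. Testing with $\eta^pw_{k+1}\sgn u$ and using Young's inequality gives
\begin{multline*}
\int_{\R^n}|x|^{-ap}|\nabla(\eta w_{k+1})|^p\,dx\\
\le C\int_{\Omega_{r_k}}\big(|x|^{-ap}|\nabla\eta|^pw_{k+1}^p+|x|^{-bq}|u|^{q-1}w_{k+1}\big)\,dx.
\end{multline*}
On the support of $\nabla\eta$, both weights are comparable to $1$. On the set where $w_{k+1}>0$, we have $h\le2^{k+1}w_k$, and therefore
$$w_{k+1}^p\le(2^{k+1}/h)^{q-p}w_k^q\quad\text{and}\quad|u|\le w_k+2h\le2^{k+3}w_k.$$
By \eqref{CKN}, it follows that
$$y_{k+1}^{p/q}\le C2^{kq}(1+h^{-1})^{q-p}y_k.$$
Hence $z_k:=(1+h^{-1})^qy_k$ satisfies $z_{k+1}\le M^{k+1}z_k^{1+\beta}$ for a constant $M>1$. If $z_0\le\varepsilon_0^q:=M^{-1/\beta-1/\beta^2}$, then $z_k\le M^{-k/\beta}z_0$ by induction. Since $\|(|u|-2h)_+\|_{q,1}^q\le y_k$ for all $k$, the conclusion follows.
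\end{proof}

For fixed $R$, the hypothesis of Step~\ref{StepDG} holds when $h$ is large, by dominated convergence. Thus $u$ and $f$ are locally bounded in $\R^n\setminus\{0\}$, and (R) gives $u\in C^1(\R^n\setminus\{0\})$. Note also that $f$ is integrable on every ball, by H\"older's inequality and because $bq<n$. We introduce
$$v:=|x|^\mu u,\qquad X:=|x|^{\mu+1}\nabla u,\qquad Y:=|x|\nabla v=X+\mu v\theta$$
and
$$E(r):=\int_{\Omega_r}|x|^{-ap}|\nabla u|^p\,dx.$$
The definition of $\mu$ gives
\begin{equation}\label{Polar}
|x|^{-ap}A(\nabla u)=|x|^{1-n}A(X)\quad\text{and}\quad E'(r)=-r^{-\mu-1}\big[|X|^p\big]_r.
\end{equation}

\begin{step}\label{StepGreen}
For $0<r<s$ and $\varphi\in C^1(\R^n\setminus\{0\})$, we have
\begin{multline}\label{Green}
[\varphi A(X)\cdot\theta]_s-[\varphi A(X)\cdot\theta]_r\\
=\int_{r<|x|<s}\big(|x|^{1-n}A(X)\cdot\nabla\varphi-f\varphi\big)\,dx.
\end{multline}
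In addition,
\begin{align}
-[uA(X)\cdot\theta]_r&=E(r)-\int_{\Omega_r}fu\,dx,\label{GreenU}\\
-[A(X)\cdot\theta]_r&=\int_{|x|<r}f\,dx.\label{Flux}
\end{align}
\end{step}

\begin{proof}
Test the equation with $\chi\varphi$, $\chi u$ and $\chi$ respectively, where $\chi$ is a piecewise affine function of $|x|$ which approximates the characteristic function of $\{r<|x|<s\}$, $\Omega_r$ and $\{|x|<r\}$ respectively. By \eqref{Polar} and the continuity of $X$, the terms that contain $\nabla\chi$ converge to the integrals over the spheres.
\end{proof}

\section{The upper bound estimates}\label{SecUpper}

We first record two inequalities which do not involve the equation. The exact value of the constant in the first one is essential.

\begin{step}\label{StepTrace}
For every $r>0$, we have
\begin{equation}\label{Trace}
\mu^{p-1}\big[|v|^p\big]_r\le r^\mu E(r)\quad\text{and}\quad\|u\|_{q,r}^p\le CE(r).
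\end{equation}
\end{step}

\begin{proof}
By density, it is enough to consider an arbitrary $u\in C_c^\infty(\R^n)$ and obtain $C=C(n,p,a,b)$. Since $n-1-ap=(\mu+1)(p-1)$, H\"older's inequality gives
\begin{align*}
|u(r\theta)|^p&\le\Big(\int_r^\infty s^{-\mu-1}\,ds\Big)^{p-1}\int_r^\infty s^{n-1-ap}|\nabla u(s\theta)|^p\,ds.
\end{align*}
The first factor equals $(\mu r^\mu)^{1-p}$, and integration in $\theta$ proves the first inequality.

For the second one, we may take $r=1$ by scaling. The first inequality bounds the norm of $u$ in $W^{1,p}(\{1<|x|<2\})$ by $CE(1)^{1/p}$. The Sobolev embedding on this annulus then controls the part of $\|u\|_{q,1}$ where $|x|<2$. The remaining part is controlled by \eqref{CKN} applied to $\eta u$, where $\eta$ is a cutoff function equal to $0$ outside $\Omega_1$ and to $1$ in $\Omega_2$.
\end{proof}

\begin{step}\label{StepEnergy}
We have $E(r)\le Cr^{-\mu}$ for large $r$.
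\end{step}

\begin{proof}
Multiply \eqref{GreenU} by $r^\mu$. By Young's inequality, \eqref{Growth}, \eqref{Polar} and \eqref{Trace},
\begin{align*}
r^\mu E(r)&\le\frac{\mu^{p-1}}{p}\big[|v|^p\big]_r+\frac{p-1}{p\mu}\big[|X|^p\big]_r+\Lambda r^\mu\|u\|_{q,r}^q\\
&\le\frac1p\,r^\mu E(r)-\frac{p-1}{p\mu}\,r^{\mu+1}E'(r)+Cr^\mu E(r)^{1+\beta}.
\end{align*}
In other words, there is a constant $C_2$ such that
$$rE'+\mu E\le C_2E^{1+\beta}.$$
As $E$ is non-increasing, we may assume that it never vanishes. The last inequality then says exactly that
$$\Psi(r):=r^{-\mu\beta}\big(E(r)^{-\beta}-C_2/\mu\big)$$
is non-decreasing. Since $E(r)\to0$ as $r\to\infty$, we have $\Psi(r_0)>0$ for some $r_0$. Hence $E(r)^{-\beta}\ge\Psi(r_0)r^{\mu\beta}$ for $r\ge r_0$.
\end{proof}

\begin{proof}[Proof of \eqref{Upper}]
Steps~\ref{StepTrace} and~\ref{StepEnergy} give $\|u\|_{q,R/2}\le CR^{-\mu/p}$ for large $R$. Take $h:=KR^{-\mu}$. Since $\mu-\nu=\mu/p$, we have
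$$\big(1+R^{-\nu}h^{-1}\big)\|u\|_{q,R/2}\le CR^{-\mu/p}+C/K.$$
This is at most $\varepsilon_0$ once $K$ is fixed large enough and $R$ is large. Step~\ref{StepDG} then gives $|u|\le2KR^{-\mu}$ in $\Omega_R$. By continuity, $v$ is therefore bounded in $\Omega_{1/4}$, and \eqref{Growth} and \eqref{Exponents} yield
\begin{equation}\label{Source}
|f|\le C|x|^{-n-\mu\beta}\quad\text{a.e. in }\Omega_{1/4}.
\end{equation}
In particular, $f\in L^1(\R^n)$. The function $u_R:=R^\mu u(R\,\cdot)$ solves
$$-\divergence\big(|x|^{-ap}A(\nabla u_R)\big)=R^nf\big(Rx,u(Rx)\big).$$
Both $u_R$ and the right-hand side are bounded in $\{1/4<|x|<4\}$, uniformly in $R\ge1$. By (R), the functions $u_R$ are bounded in $C^{1,\tau}(\{1/2\le|x|\le2\})$. This proves \eqref{Upper}.
\end{proof}

Since $Y(Rx)=|x|\nabla(|x|^\mu u_R)(x)$, the same bound shows that
\begin{equation}\label{Holder}
|Y(y)-Y(x)|\le C\Big(\frac{|y-x|}{|x|}\Big)^\tau\quad\text{for }|x|\ge1\text{ and }|y-x|\le\frac{|x|}{2}.
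\end{equation}

\section{The first-order term}\label{SecFirst}

If $v$ were constant, then $X$ would equal $-\mu v\theta$. We measure the departure from this situation by
$$J:=A(X)-A(-\mu v\theta)\quad\text{and}\quad D:=J\cdot Y.$$
As $Y=X-(-\mu v\theta)$, the elementary inequalities for the map $A$ (see for instance \cite[Lemma~2.1]{Dam}) read
\begin{equation}\label{Monotone}
D\ge c\,(|X|+\mu|v|)^{p-2}|Y|^2\quad\text{and}\quad|J|\le C(|X|+\mu|v|)^{p-2}|Y|,
\end{equation}
the right-hand sides being $0$ where $Y=0$. For $\lambda\in\R$, we define
$$H_\lambda(r):=\big[(v-\lambda)J\cdot\theta-\mu^{p-1}T_\lambda(v)\big]_r,$$
where
$$T_\lambda(v):=\frac{|\lambda|^p-|v|^p}{p}-|v|^{p-2}v\,(\lambda-v).$$
Note that $T_\lambda(v)\ge0$, by the convexity of $t\mapsto|t|^p$.

\begin{step}\label{StepId}
For $0<r<s$ and $\lambda\in\R$, we have
\begin{equation}\label{Identity}
H_\lambda(s)-H_\lambda(r)=\int_{r<|x|<s}\big(|x|^{-n}D-(v-\lambda)f\big)\,dx.
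\end{equation}
\end{step}

\begin{proof}
Since $A(-\mu v\theta)=-\mu^{p-1}|v|^{p-2}v\,\theta$, we can write
$$H_\lambda(r)=\big[(v-\lambda)A(X)\cdot\theta\big]_r+\frac{\mu^{p-1}}{p}\big[|v|^p-|\lambda|^p\big]_r.$$
By \eqref{Green}, the increment of the first term between $r$ and $s$ is the integral of $|x|^{-n}A(X)\cdot Y-(v-\lambda)f$ over the annulus. The derivative of the second term is $-r^{-1}[A(-\mu v\theta)\cdot Y]_r$, so its increment is the integral of $-|x|^{-n}A(-\mu v\theta)\cdot Y$. Adding the two gives \eqref{Identity}.
\end{proof}

\begin{step}\label{StepI}
The integral $I(r):=\int_{\Omega_r}|x|^{-n}D\,dx$ is finite for $r\ge1$, and there is $\gamma>0$ such that
\begin{equation}\label{Interpolation}
|Y(x)|\le CI(|x|)^\gamma\quad\text{for }|x|\ge1.
\end{equation}
\end{step}

\begin{proof}
By \eqref{Upper}, the functions $v$, $X$ and $Y$ are bounded in $\overline{\Omega_1}$, so $H_0$ is bounded on $[1,\infty)$. Since $D\ge0$, \eqref{Identity} and \eqref{Source} show that $I(1)<\infty$.

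Next, \eqref{Monotone} gives $D\ge c|Y|^m$ in $\Omega_1$, with $m:=\max(p,2)$. Let $|x|\ge1$ and $t:=|Y(x)|$. By \eqref{Holder}, we have $|Y|\ge t/2$ in the ball of center $x$ and radius $ct^{1/\tau}|x|\le|x|/2$. Half of this ball lies in $\Omega_{|x|}$, whence $I(|x|)\ge ct^{m+n/\tau}$.
\end{proof}

\begin{proof}[Proof of \eqref{Limit}]
By Step~\ref{StepI}, $Y(x)\to0$ as $|x|\to\infty$. Hence $J(x)\to0$, because $A$ is uniformly continuous on bounded sets. Moreover, the oscillation of $v$ on the sphere of radius $r$ is at most $\pi\max_{|x|=r}|Y|$, which tends to $0$. Thus \eqref{Flux} gives, as $r=|x|\to\infty$,
\begin{align*}
\int_{|y|<r}f\,dy&=\big[\mu^{p-1}|v|^{p-2}v-J\cdot\theta\big]_r\\
&=\mu^{p-1}|\Sph|\,|v(x)|^{p-2}v(x)+o(1).
\end{align*}
In view of \eqref{Alpha}, this means that $v(x)\to\alpha$. Finally,
\begin{equation}\label{Gradient}
X+\alpha\mu\theta=Y-\mu(v-\alpha)\theta,
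\end{equation}
and the right-hand side tends to $0$.
\end{proof}

\section{The remainder term}\label{SecRate}

It remains to show that $I$ decays like a power of $r$. For this we use \eqref{Identity} again, with a value of $\lambda$ adapted to each sphere.

\begin{step}\label{StepDecay}
If $\alpha\ne0$, then there is $\sigma>0$ such that $I(r)\le Cr^{-\sigma}$ for $r\ge1$.
\end{step}

\begin{proof}
Choose $r_1\ge1$ such that $|v-\alpha|\le|\alpha|/2$ in $\Omega_{r_1}$. In this set $|X|+\mu|v|$ lies between two positive constants, so \eqref{Monotone} becomes
$$D\ge c|Y|^2\quad\text{and}\quad|J|\le C|Y|.$$
Fix $r>r_1$ and let $\lambda$ be the mean value of $v$ on the sphere of radius $r$. Then $|\lambda-\alpha|\le|\alpha|/2$, and Taylor's formula gives $T_\lambda(v)\le C(v-\lambda)^2$. The gradient of $\theta\mapsto v(r\theta)$ on $\Sph$ is the tangential part of $Y$. Hence, by the Poincar\'e inequality on $\Sph$,
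$$-H_\lambda(r)\le C\big[|Y|^2+(v-\lambda)^2\big]_r\le C\big[|Y|^2\big]_r\le C[D]_r=-CrI'(r).$$
On the other hand, $\limsup_{s\to\infty}H_\lambda(s)\le0$, because $J\to0$ and $T_\lambda\ge0$. Letting $s\to\infty$ in \eqref{Identity} and using \eqref{Source}, we find
$$I(r)\le K\big(-rI'(r)+r^{-\mu\beta}\big)\quad\text{for all }r>r_1,$$
with $K$ independent of $r$. Since $I'\le0$, we may increase $K$ so that $\sigma:=1/K<\mu\beta$. Then $(r^\sigma I)'\le r^{\sigma-\mu\beta-1}$, which is integrable at infinity, and so $r^\sigma I(r)$ is bounded.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{Th}]
Suppose that $\alpha\ne0$ and put $\delta:=\gamma\sigma$. Steps~\ref{StepI} and~\ref{StepDecay} give $|Y(x)|\le C|x|^{-\delta}$ for $|x|\ge1$. Integrating along rays, we get
$$|v(r\theta)-\alpha|\le\int_r^\infty|Y(s\theta)|\,\frac{ds}{s}\le Cr^{-\delta}\quad\text{for }r\ge1.$$
Together with \eqref{Gradient}, this proves \eqref{Rate}.

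Finally, if $u>0$ and $f\ge0$, then testing the equation with $u$ gives
$$\int_{\R^n}fu\,dx=\int_{\R^n}|x|^{-ap}|\nabla u|^p\,dx>0.$$
Hence $\int_{\R^n}f\,dx>0$, that is, $\alpha>0$.
\end{proof}

\end{document}
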